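\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\ri}{\rho_\infty}
\newcommand{\U}{\mathcal U}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of Global Stability for Spherically Symmetric
Navier-Stokes Equations with Degenerate Viscosity Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wei, Zhang and Fang proved that a viscous self-gravitating gas around a solid
core, bounded by vacuum, returns to equilibrium at an algebraic rate after a
small spherically symmetric perturbation. We give a short, self-contained proof
of their theorem. The density bounds follow from the basic energy estimate and
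an ordinary differential equation along each particle path. The decay follows
from a gradient inequality for the potential energy. No induction on time
weights is needed, and the rate obtained for the energy is optimal.
\end{abstract}

\section{Introduction.}
The density $\rho$ and the velocity $\vec u$ of a viscous isentropic gas in
$\mathbb R^n$, $n\geq2$, obey
\begin{equation}\label{euler}
\left\{\begin{array}{l}
\rho_t+\nabla\cdot(\rho\vec u)=0,\\
(\rho\vec u)_t+\nabla\cdot(\rho\vec u\otimes\vec u)+\nabla P
=\mathrm{div}(\mu(\nabla\vec u+\nabla\vec u^{\top}))
+\nabla(\lambda\,\mathrm{div}\,\vec u)-\rho\vec f.
\end{array}\right.
\end{equation}
We take $P=A\rho^\gamma$ with $A>0$, $\mu=c_1\rho^\theta$ and
$\lambda=c_2\rho^\theta$. The gas adheres to a solid ball of radius $a>0$, and
its density vanishes on the outer boundary, which moves with the flow. The motion
is spherically symmetric, and $u$, $f$ are the radial components of $\vec u$,
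$\vec f$.

Let $x=\int_a^r\rho s^{n-1}ds\in[0,M]$ be the mass of gas inside the radius $r$.
The force is the gravity of the core and of the gas, plus a perturbation:
\begin{equation}\label{f1}
f=G(M_0+x)r^{1-n}+\Delta f(x,r,t),\qquad G>0,\quad M_0\geq0,\quad
\Delta f\in C^1(\mathbb R_+^3),
\end{equation}
\begin{equation}\label{f2}
|\Delta f|\leq f_1(t),\qquad |\partial_r\Delta f|,\,|\partial_t\Delta f|\leq f_2(t),
\qquad f_1\in L^\infty\cap L^2(\mathbb R_+),\quad f_2\in L^2(\mathbb R_+).
\end{equation}
Put $\nu=2c_1+c_2$ and $\nu_1=2(n-1)c_1$. In the Lagrangian variables
$(x,t)\in(0,M)\times(0,\infty)$, the free boundary problem for \eqref{euler} reads
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\rho_t=-\rho^2(r^{n-1}u)_x,\qquad r^n=a^n+n\int_0^x\rho^{-1}dy,\\[3pt]
u_t=r^{n-1}\big\{(\sigma-P)_x-\nu_1\frac ur(\rho^\theta)_x\big\}-f,
\qquad \sigma=\nu\rho^{1+\theta}(r^{n-1}u)_x,\\[3pt]
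u(0,t)=0,\qquad \rho(M,t)=0,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
The initial values of $r$ and $\sigma$ are denoted by $r_0$ and $\sigma_0$. The
stationary problem is
\begin{equation}\label{stat}
P_\infty:=A\ri^\gamma=\int_x^MG(M_0+y)r_\infty^{2-2n}dy,\qquad
r_\infty^n=a^n+n\int_0^x\ri^{-1}dy .
\end{equation}
For $\gamma>\frac{2n-2}n$ it has exactly one solution comparable to
$(M-x)^{1/\gamma}$ (Proposition \ref{P-stat}).

Chen-Zhang \cite{CZ} solved \eqref{sys} locally in time for forces $f(r,t)$.
Wei-Zhang-Fang \cite[Theorem 1.1]{WZF} proved that small perturbations of
$(\ri,0)$ give global solutions, which stabilize at algebraic rates. Their main
obstacle is the term $\frac ur(\rho^\theta)_x$. To handle it they estimate space-time
integrals of the density perturbation with a negative power of $1+t$, and raise
that power by induction until the density can be bounded pointwise. Further
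weighted estimates and a second induction then give the rates.

Our proof avoids these space-time estimates. Let $q=\ri/\rho-1$ and
$E=\int_0^M\ri^{\gamma-1}q^2dx$, which is the size of the excess potential energy.
As long as $q$ is bounded, an elementary interpolation gives
\begin{equation}\label{key}
\int_0^M\ri^{\theta-1}q^2dx\leq CE^{1-\frac1p},\qquad
p:=\frac{2\gamma-1}{\gamma-\theta}.
\end{equation}
The left side measures the displacement in the norm of the viscous dissipation.
We use \eqref{key} twice. First, it shows that the basic energy estimate already
makes $r-r_\infty$ small in $W^{1,1}$, which is what the pointwise bound on the
density requires. Second, it shows that the squared dual norm of the force
imbalance is at least $cE^{1+1/p}$. This leads to one inequality
$\mathcal F'+c\mathcal F^{1+1/p}\leq Cf_1^2$, from which the rates follow. The
derivative of the density is estimated by solving a linear equation in $t$ for
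each $x$.

We work under the following hypotheses.
\begin{description}
\item[(A1)] $\gamma>\frac{2n-2}n$, $0<\theta<\gamma-1$, $\theta\leq\frac\gamma2$,
$c_1>0$, $2c_1+nc_2>0$.
\item[(A2)] $(M-x)^{-1/\gamma}\rho_0$ lies between two positive constants,
$(M-x)^{1-\theta/\gamma}(\rho_0^\theta)_x^2\in L^1$, and $(\rho_0^\gamma)_x\in L^2$.
\item[(A3)] $u_0\in L^2$, $\rho_0^{(\theta+1)/2}(u_0)_x\in L^2$,
$(\sigma_0)_x-\nu_1\frac{u_0}{r_0}(\rho_0^\theta)_x\in L^2$, $u_0(0)=0$, and
$\sigma_0(M-)=0$.
\end{description}

\begin{defn}[\cite{WZF}]\label{D}
A global weak solution of \eqref{sys} is a triple $(\rho,u,r)$ with the following
properties. For every $T>0$,
\begin{gather*}
\rho,u\in L^\infty([0,M]\times[0,T])\cap C^1([0,T];L^2),\qquad r\in C^1([0,T];L^\infty),\\
\rho^{-1},\ (r^{n-2}u)_x,\ (r^{n-1})_x\in L^\infty(0,T;L^1),\\
\sigma\in L^\infty([0,M]\times[0,T])\cap C^{1/2}([0,T];L^2).
\end{gather*}
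The first line of \eqref{sys}, $r_t=u$ and $(\rho,r)|_{t=0}=(\rho_0,r_0)$ hold
almost everywhere. The averages of $u$ over $(0,\epsilon)$ and of $\rho$ over
$(M-\epsilon,M)$ tend to zero with $\epsilon$. Finally, for all
$\psi\in C_0^\infty((0,M]\times[0,\infty))$,
\[
\int_0^\infty\!\!\!\int_0^M\!\big[u\psi_t+(P-\sigma)(r^{n-1}\psi)_x
+\nu_1\rho^\theta(r^{n-2}u\psi)_x-f\psi\big]dxdt+\int_0^M\!u_0\psi(x,0)dx=0 .
\]
\end{defn}

Throughout, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of
$L^2(0,M)$, and $\int$ without limits means $\int_0^M\!dx$. We write $U\sim V$ if
$cV\leq U\leq CV$. In the proofs up to and including Lemma \ref{L-point}, the positive
constants $c,C$ depend only on $n,a,A,G,M,M_0,\gamma,\theta,c_1,c_2$. Elsewhere
they may also depend on the initial data, $f_1$, $f_2$ and $k$. They never depend
on time.

\begin{thm}\label{T}
Assume \eqref{f1}, \eqref{f2} and (A1)--(A3). There is $\epsilon_0>0$, depending
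only on $n,a,A,G,M,M_0,\gamma,\theta,c_1,c_2$, with the following property. If
\begin{equation}\label{small}
\|f_1\|_{L^\infty}^2+\int_0^\infty f_1^2dt\leq\epsilon_0^2,\qquad
\|u_0\|+\|(M-x)^{-\frac1\gamma}(\rho_0-\ri)\|_{L^\infty}\leq\epsilon_0,
\end{equation}
then there is exactly one global weak solution of \eqref{sys} such that, for all
$t\geq0$,
\begin{gather}
\rho\sim(M-x)^{\frac1\gamma},\qquad a\leq r\leq C,\qquad
\|u\|_{L^\infty}+\|\rho(r^{n-1}u)_x\|_{L^\infty}\leq C,\label{T1}\\
\int(M-x)^{1-\frac\theta\gamma}(\rho^\theta-\ri^\theta)_x^2\leq C.\label{T2}
\end{gather}
Suppose also that $(1+t)^kf_1^2\in L^1(\mathbb R_+)$ for some $k\in[1,p]$, and let
$\ell=\min\{1,k/2\}$. Then, with $g=(M-x)^{-1/\gamma}\rho$ and
$g_\infty=(M-x)^{-1/\gamma}\ri$,
\begin{gather}
\int\big\{u^2+(M-x)^{\frac{\gamma-1}\gamma}(g-g_\infty)^2+(r-r_\infty)^2\big\}
\leq C(1+t)^{-k},\label{T3}\\
\int(\rho^{\theta-1}u^2+\rho^{\theta+1}u_x^2)\leq C(1+t)^{-k},\qquad
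\|u\|_{L^\infty}\leq C(1+t)^{-\frac k2},\label{T4}\\
\int(M-x)^{2-\frac{2\theta}\gamma}(\rho^\theta-\ri^\theta)_x^2\leq C(1+t)^{-\ell},\label{T5}\\
\|\rho^\gamma-\ri^\gamma\|_{L^\infty}\leq C(1+t)^{-\frac{k+\ell}4},\qquad
\big\|\rho^{\frac{\gamma+\theta}2}-\ri^{\frac{\gamma+\theta}2}\big\|_{L^\infty}
\leq C(1+t)^{-\frac k4}.\label{T6}
\end{gather}
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{WZF}. There $\int_0^\infty(1+t)f_1^2dt$ is
assumed small, and the decay hypothesis is ours with
$k=\kappa:=\frac{2(\gamma+\theta)}{\gamma+\theta+1}\in(1,2)$. This value is
less than $p$, because
\[
(2\gamma-1)(\gamma+\theta+1)-2(\gamma+\theta)(\gamma-\theta)
=2\theta(\gamma+\theta)+\gamma-1-\theta>0 .
\]
The six exponents obtained in \cite{WZF} for \eqref{T3}--\eqref{T6} are
$\kappa,\kappa,\frac\kappa2,\kappa-1,\frac{2\kappa-1}4,\frac\kappa4$, each with an
arbitrarily small loss. Ours have no loss, and the fourth and fifth are larger,
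since $\ell=\kappa/2>\kappa-1$. The exponent $k=p$ in \eqref{T3} cannot be improved
(Remark \ref{R-sharp}).
\end{rem}

\begin{rem}
The compatibility condition $\sigma_0(M-)=0$ is not listed in \cite{WZF}, but it
must be understood there. The last bound in \eqref{T1}, which is asserted in
\cite{WZF} for all $t\geq0$, gives $|\sigma_0|\leq C\rho_0^\theta$ at $t=0$. So the
condition excludes only data for which the conclusion is false. It does not follow
from the other hypotheses (Remark \ref{R-comp}).
\end{rem}

Several related problems have been studied. For stabilization under a positive
outer pressure see Zlotnik-Ducomet \cite{ZD}, and for one-dimensional flow with
degenerate viscosity see Zhang-Fang \cite{ZF1}. Stars without a core are treated
by Zhang-Fang \cite{ZF2} and Luo-Xin-Zeng \cite{LXZ}. In \cite{LXZ}, $n=3$,
$\frac43<\gamma<2$, and the data are small in a higher norm. The rates there come
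from a hierarchy of multipliers with singular weights, and are expressed through an
exponent which, for $\theta\leq\gamma-1$, can be taken arbitrarily close to $p$ from
below.

We keep several computations from \cite{CZ,WZF}, and derive them again below:
the integration by parts in the second variation of the energy, the multiplier
$r^{1-n}(r^n-r_\infty^n)$, the stress formula \eqref{stress}, and the identity
\eqref{H} for an effective velocity of Bresch-Desjardins type \cite{BD}. Lemma
\ref{L-point} is a linear version of the comparison argument in
\cite[Lemma 3.8]{WZF} and \cite{ZF1}; see also \cite{LXZ}. Deducing convergence
from a gradient inequality is the method of {\L}ojasiewicz and Simon \cite{Simon},
used to obtain rates for damped equations in \cite{HJ}. Our inequality comes from
interpolation against a bounded norm, in the spirit of Nash \cite{Nash}.

Section \ref{S2} treats the equilibrium and the gradient inequality. Section
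\ref{S3} constructs the solution, including the local theory, and proves
\eqref{T1}--\eqref{T2}. Section \ref{S4} proves the rates.

\section{The stationary problem}\label{S2}
To a density $\rho\sim(M-x)^{1/\gamma}$ we associate the bounded function $r$ given
by \eqref{sys}, and the hydrostatic pressure
\[
\Pi(x)=\int_x^MG(M_0+y)r^{2-2n}dy\sim M-x .
\]
Since $\rho=1/(r^{n-1}r_x)$, a state is described equally well by $\rho$ or by $r$.

\begin{prop}\label{P-stat}
If $\gamma>\frac{2n-2}n$, then \eqref{stat} has exactly one solution with
$\ri\sim(M-x)^{1/\gamma}$. It is decreasing, and $\ri^\gamma\in C^1([0,M])$.
\end{prop}
\begin{proof}
The measurable functions comparable to $(M-x)^{1/\gamma}$ form a complete space
under Thompson's metric $\|\log(\rho_1/\rho_2)\|_{L^\infty}$ \cite{Th}, since this
space is isometric to $L^\infty$. The map $\rho\mapsto(\Pi/A)^{1/\gamma}$ preserves
it. If $\rho_1\leq e^s\rho_2$ with $s\geq0$, then $r_2^n\leq e^sr_1^n$, and so
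$\Pi_1\leq e^{(2n-2)s/n}\Pi_2$. Thus the map is a contraction with constant
$\frac{2n-2}{n\gamma}$. The last assertions are read off from \eqref{stat}.
\end{proof}

For a function $\psi$ write $J\psi=(\psi,\ri\psi_x)$ and
\[
\|\psi\|_X^2=\int\ri^{\theta-1}|J\psi|^2,\qquad \|\psi\|_Y=\|J\psi\|_{L^\infty}.
\]
Let $X$ be the Hilbert space of $\psi\in H^1_{\rm loc}([0,M))$ with $\psi(0)=0$ and
$\|\psi\|_X<\infty$. Since $1+\theta<\gamma$, the function $\ri^{-1-\theta}$ is
integrable. Hence, for $\psi\in X$,
\begin{equation}\label{emb}
\|\psi\|_{L^\infty}\leq\|\psi_x\|_{L^1}\leq C\|\ri^{\frac{\theta+1}2}\psi_x\|,\qquad
\|\ri^{\frac{\theta+1}2}\psi_x\|\sim\|\psi\|_X\leq C\|\psi\|_Y .
\end{equation}
Approximating $\psi_x$ shows that $C_0^\infty((0,M])$ is dense in $X$. We regard
$X\subset L^2\subset X^*$, and write $\|\cdot\|_*$ for the norm of $X^*$. Since
$\theta\leq\gamma/2$, we also have
\begin{equation}\label{tail}
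\int_x^M|h|dy\leq(M-x)^{\frac12}\|h\|\leq C\ri^\theta(x)\|h\|,\qquad h\in L^2 .
\end{equation}

For a state $r$ put
\[
W=\frac{r^n-r_\infty^n}n,\qquad q=\ri W_x=\frac{\ri}\rho-1,\qquad
E=\int\ri^{\gamma-1}q^2 .
\]
Let $\U$ be the set of states with $\|q\|_{L^\infty}\leq\delta$, where
$\delta\leq\frac12$ is fixed in Proposition \ref{P-grad}. On $\U$ we have
$|r-r_\infty|\sim|W|$, and $|\rho^s-\ri^s|\sim\ri^s|q|$ for each fixed $s\neq0$.
Moreover $Jr$ takes values in a fixed compact rectangle in $(0,\infty)^2$. In
particular, multiplication by a fixed power of $r$ is uniformly bounded on $X$.

\begin{lem}\label{L-int}
For $r\in\U$,
\begin{equation}\label{int}
\|W\|^2\leq CE,\qquad \|W\|_X^2\leq CE^{1-\frac1p},\qquad
\|q\|^2\leq CE^{\frac\gamma{2\gamma-1}} .
\end{equation}
\end{lem}
\begin{proof}
From $\|W\|^2=2\int(M-x)WW_x$ we get $\|W\|\leq2\|(M-x)W_x\|\leq CE^{1/2}$.
Let $-\gamma<s\leq\gamma-1$ and $h>0$. Using $|q|\leq1$ where $\ri<h$, and the
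definition of $E$ where $\ri\geq h$, we find
\[
\int\ri^sq^2\leq Ch^{\gamma+s}+h^{s+1-\gamma}E .
\]
For $h=E^{1/(2\gamma-1)}$ the right side is $CE^{(\gamma+s)/(2\gamma-1)}$. Take
$s=\theta-1$, which gives \eqref{key}, and $s=0$.
\end{proof}

The potential energy and its first variation $L_r\in X^*$ are
\begin{gather*}
S(r)=\int\Big\{\frac{A\rho^{\gamma-1}}{\gamma-1}+G(M_0+x)\int_a^rs^{1-n}ds\Big\},\\
L_r(\psi)=\int\big\{G(M_0+x)r^{1-n}\psi-P(r^{n-1}\psi)_x\big\}
=\int(\Pi-P)(r^{n-1}\psi)_x .
\end{gather*}

\begin{prop}\label{P-grad}
If $\delta$ is small enough, then for all $r\in\U$
\begin{equation}\label{grad}
S(r)-S(r_\infty)\sim E,\qquad cE^{1+\frac1p}\leq\|L_r\|_*^2\leq CE .
\end{equation}
\end{prop}
\begin{proof}
For $0\leq s\leq1$ define $r_s\in\U$ by $r_s^n=r_\infty^n+snW$, and let
$\phi(s)=S(r_s)$. Then $\phi'(s)=L_{r_s}(r_s^{1-n}W)$, so $\phi'(0)=0$. With
$r,\rho,P,\Pi$ evaluated at the state $r_s$,
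\[
\phi''(s)=\int\gamma P\rho W_x^2-(2n-2)\int(-\Pi_x)\frac{W^2}{r^n}.
\]
Since $W(0)=\Pi(M)=0$, integration by parts gives
\[
0\leq\int(-\Pi_x)\frac{W^2}{r^n}
=\int\Pi\Big(\frac{2WW_x}{r^n}-\frac{nW^2}{\rho r^{2n}}\Big)
\leq\frac1n\int\Pi\rho W_x^2 .
\]
Both $P/P_\infty$ and $\Pi/P_\infty$ equal $1+O(\delta)$, and
$\gamma>\frac{2n-2}n$. So for small $\delta$ we have
$\phi''(s)\sim\int\ri^{\gamma+1}W_x^2=E$. Therefore $\phi(1)-\phi(0)\sim E$, and by
\eqref{int}
\[
cE\leq\phi'(1)=L_r(r^{1-n}W)\leq C\|L_r\|_*\|W\|_X
\leq C\|L_r\|_*E^{\frac12-\frac1{2p}} .
\]
This is the lower bound for $\|L_r\|_*$. The upper bound follows from
$|\Pi-P|\leq C(\|W\|+\ri^\gamma|q|)$, \eqref{emb}, \eqref{int} and
$\int\ri^{2\gamma-\theta-1}q^2\leq CE$.
\end{proof}

\section{Global existence}\label{S3}
From now on the hypotheses of Theorem \ref{T} are in force, with
$\epsilon_0\leq1$. In particular $|\Delta f|\leq1$. For $r\in\U$ define the viscous
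form
\[
B_r(u,\psi)=\int\big\{\nu\rho^{1+\theta}(r^{n-1}u)_x(r^{n-1}\psi)_x
-\nu_1\rho^\theta(r^{n-2}u\psi)_x\big\},
\]
and let $B_ru=B_r(u,\cdot)$. The weak form of \eqref{sys} is then
\begin{equation}\label{eq}
r_t=u,\qquad u_t+B_ru+L_r=-\Delta f(\cdot,r,t)\quad\text{in }X^* .
\end{equation}
We call a solution of \eqref{eq} on $[0,T]$ \emph{regular} if $r(t)\in\U$ for all
$t$ and $u\in H^1(0,T;X)\cap C^1([0,T];L^2)$. The first three lemmas serve both to
construct such solutions and to continue them.

\begin{lem}\label{L-B}
The forms $B_r$, $r\in\U$, are symmetric, and uniformly bounded and coercive on
$X$. For $r,\tilde r\in\U$,
\begin{gather}
\|(B_r-B_{\tilde r})u\|_*+\|L_r-L_{\tilde r}\|_*
\leq C(1+\|u\|_Y)\|r-\tilde r\|_X,\label{lip1}\\
\|(B_r-B_{\tilde r})u\|_*\leq C\|u\|_X\|r-\tilde r\|_Y.\label{lip2}
\end{gather}
\end{lem}
\begin{proof}
Let $D\psi=\rho(r^{n-1}\psi)_x=\psi_x/r_x+(n-1)\psi/r$. Expanding the derivatives,
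\[
B_r(u,\psi)=\int\rho^{\theta-1}\Big\{c_2Du\,D\psi
+2c_1\Big(\frac{u_x\psi_x}{r_x^2}+(n-1)\frac{u\psi}{r^2}\Big)\Big\}.
\]
As $(D\psi)^2\leq n(\psi_x^2/r_x^2+(n-1)\psi^2/r^2)$, coercivity follows from
$c_1>0$ and $2c_1+nc_2>0$. The ratio $\rho/\ri$ is a smooth function of $Jr$. Hence
\[
B_r(u,\psi)=\int\ri^{\theta-1}Ju\cdot\mathbf b(Jr)J\psi,\qquad
P(r^{n-1}\psi)_x=\ri^{\gamma-1}\,\mathbf l(Jr)\cdot J\psi,
\]
with a matrix $\mathbf b$ and a vector $\mathbf l$ that are smooth on
$(0,\infty)^2$. The other claims follow from the mean value theorem and the
Cauchy-Schwarz inequality.
\end{proof}

Along a path $r(t)$ in $\U$ with $\|r_t\|_Y$ bounded, we may differentiate $B_r$ and
$L_r$ under the integral sign. The derivatives $\dot B$, $\dot L$ satisfy
\eqref{lip1}--\eqref{lip2} with $r_t$ in place of $r-\tilde r$.

\begin{lem}\label{L-stress}
Let $r\in\U$, $u\in X$ and $B_ru+L_r=h\in L^2$. Then
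\begin{equation}\label{stress}
\sigma=P-\Pi+\nu_1\rho^\theta\frac ur
+\int_x^M\Big\{\nu_1\rho^\theta\Big(\frac ur\Big)_y+r^{1-n}h\Big\}dy,
\end{equation}
and $\|u\|_Y\leq C(1+\|h\|)$.
\end{lem}
\begin{proof}
Testing with $r^{1-n}\int_0^x\chi\,dy$, $\chi\in C_0^\infty(0,M)$, gives
\eqref{stress}. Testing with $u$ gives $\|u\|_X\leq C(1+\|h\|)$. Since $\ri$
decreases, \eqref{emb} and \eqref{tail} bound every term on the right of
\eqref{stress} by $C\ri^\theta(1+\|h\|)$. Finally,
$\sigma=\nu\rho^\theta(\rho r^{n-1}u_x+(n-1)u/r)$.
\end{proof}

\begin{lem}\label{L-lin}
Let $r(t)=r_0+\int_0^tv\,ds\in\U$ on $[0,T]$, with $\|v\|_Y$ bounded. Let $u_0\in X$
and suppose that
\begin{equation}\label{u1}
u_1:=-B_{r_0}u_0-L_{r_0}-\Delta f(\cdot,r_0,0)\in L^2 .
\end{equation}
Then the linear problem $u_t+B_ru+L_r=-\Delta f(\cdot,r,t)$, $u|_{t=0}=u_0$, has a
unique solution in $L^2(0,T;X)\cap H^1(0,T;L^2)$. It lies in
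$H^1(0,T;X)\cap C^1([0,T];L^2)$, and
\begin{gather}
\|u(t)\|_Y\leq C_0(1+\|u_t(t)\|),\label{Y}\\
1+\|u_t(t)\|^2\leq(1+\|u_1\|^2)
\exp\Big(C\int_0^t\big\{\|v\|_X^2+f_2^2(1+\|v\|^2)\big\}ds\Big).\label{ut}
\end{gather}
\end{lem}
\begin{proof}
Uniqueness follows from coercivity. The equation differentiated in $t$ is
\begin{equation}\label{diff}
u_{tt}+B_ru_t=-\dot Bu-\dot L-\partial_t\Delta f-v\,\partial_r\Delta f .
\end{equation}
Take Galerkin approximations $u^N$ in subspaces of $X$ containing $u_0$, with
$u^N(0)=u_0$. Then $u_t^N(0)$ is the $L^2$ projection of $u_1$. Testing the equation
with $u^N$, and then \eqref{diff} with $u_t^N$, bounds $u^N$ in $H^1(0,T;X)$, by
\eqref{lip1}--\eqref{lip2}. A weak limit $u$ solves the problem, and \eqref{diff}
shows that $u_{tt}\in L^2(0,T;X^*)$.

Recall that any $w\in L^2(0,T;X)\cap H^1(0,T;X^*)$ lies in $C([0,T];L^2)$ and
satisfies $\frac d{dt}\|w\|^2=2\langle w_t,w\rangle$
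\cite[Ch.~III, Lemma 1.2]{Temam}. We apply this to $w=u_t$. The equation now holds
for every $t$, so $u_t(0)=u_1$, and Lemma \ref{L-stress} gives \eqref{Y}. Test
\eqref{diff} with $u_t$, and use coercivity, \eqref{lip1} and \eqref{Y}:
\[
\frac d{dt}\|u_t\|^2\leq C(1+\|u_t\|^2)\|v\|_X^2+Cf_2^2(1+\|v\|^2).
\]
Gronwall's inequality gives \eqref{ut}.
\end{proof}

\begin{prop}[Local solutions]\label{P-loc}
Let $\|q(0)\|_{L^\infty}\leq\delta/2$, $u_0\in X$ and $\|u_1\|\leq N$. Then \eqref{eq}
has a regular solution on $[0,\tau]$, where $\tau=\tau(N,f_2)>0$. The same $\tau$
works for any other initial time.
\end{prop}
\begin{proof}
Fix $R\geq C_0(3+2N)$. Let $\mathcal K$ be the closed subset of $L^2(0,\tau;X)$ on
which $\|v(t)\|_Y\leq R$ for a.e.\ $t$. For $v\in\mathcal K$ put
$r=r_0+\int_0^tv\,ds$. Since $\|r-r_0\|_Y\leq R\tau$, for small $\tau$ we have
$r(t)\in\U$, and the exponential in \eqref{ut} is at most $4$. Thus the map
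$v\mapsto u$ of Lemma \ref{L-lin} sends $\mathcal K$ into itself. Subtract the
equations for $v,\tilde v\in\mathcal K$ and test with $u-\tilde u$. By \eqref{lip1},
\begin{equation}\label{contr}
\frac d{dt}\|u-\tilde u\|^2+c\|u-\tilde u\|_X^2
\leq C(1+R^2+f_2^2)\|r-\tilde r\|_X^2 .
\end{equation}
As $\|r-\tilde r\|_X^2\leq\tau\|v-\tilde v\|_{L^2(0,\tau;X)}^2$, the map is a
contraction for small $\tau$. Its fixed point is the solution. The last claim holds
because $\int_{t_0}^{t_0+\tau}f_2^2dt\to0$ as $\tau\to0$, uniformly in $t_0$.
\end{proof}

In the next four lemmas, $(r,u)$ is a regular solution on $[0,T]$ with the data of
Theorem \ref{T}. By \eqref{small}, $\|q(0)\|_{L^\infty}\leq C\epsilon_0$ when
$\epsilon_0$ is small.

\begin{lem}\label{L-en}
The energy $\mathcal E=\frac12\|u\|^2+S(r)-S(r_\infty)\sim\|u\|^2+E$ satisfies
\begin{equation}\label{en}
\mathcal E'+c\|u\|_X^2\leq Cf_1^2,\qquad
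\sup_{[0,T]}\mathcal E+\int_0^T\|u\|_X^2dt\leq C\epsilon_0^2 .
\end{equation}
\end{lem}
\begin{proof}
Since $\frac d{dt}S(r)=L_r(u)$, testing \eqref{eq} with $u$ gives
$\mathcal E'+B_r(u,u)=-(\Delta f,u)$. Use coercivity, \eqref{grad} and \eqref{small}.
\end{proof}

\begin{lem}\label{L-H}
Let $\beta=\nu_1\theta/\nu$. For every $x'<M$ we have
$\rho^\theta\in W^{1,\infty}(0,T;H^1(0,x'))$, and
$H=\frac\nu\theta r^\beta(\rho^\theta)_x+r^{\beta+1-n}u$ satisfies
\begin{equation}\label{H}
H_t+r^\beta(P-\Pi)_x=Q:=(\beta+1-n)r^{\beta-n}u^2-r^{\beta+1-n}\Delta f .
\end{equation}
\end{lem}
\begin{proof}
Since $\sigma=-\frac\nu\theta(\rho^\theta)_t$, formula \eqref{stress} with
$h=-u_t-\Delta f$ is an ordinary differential equation for $\rho^\theta$:
\[
\frac\nu\theta(\rho^\theta)_t+A(\rho^\theta)^{\frac\gamma\theta}+\nu_1\frac ur\rho^\theta
=\Pi-\int_x^M\Big\{\nu_1\rho^\theta\Big(\frac ur\Big)_y+r^{1-n}h\Big\}dy .
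\]
Both $u/r$ and the right side lie in $L^\infty(0,T;H^1(0,x'))$, and
$\rho_0^\theta\in H^1(0,x')$ by (A2). Gronwall's inequality for difference quotients
in $x$ gives the stated regularity. Differentiating in $x$, we get
\[
\frac\nu\theta\Big\{(\rho^\theta)_{xt}+\beta\frac ur(\rho^\theta)_x\Big\}+(P-\Pi)_x
=-r^{1-n}(u_t+\Delta f).
\]
Multiplication by $r^\beta$ gives \eqref{H}.
\end{proof}

Both bounds on the density come from \eqref{H}. The rate of relaxation at the
point $x$ will be comparable to
\[
m(x):=\ri^{\gamma-\theta}\sim(M-x)^{1-\frac\theta\gamma}.
\]

\begin{lem}\label{L-point}
We have $\|q(t)\|_{L^\infty}\leq C\epsilon_0^{1-1/p}$ on $[0,T]$.
\end{lem}
\begin{proof}
By \eqref{emb}, \eqref{int} and \eqref{en},
\[
\omega:=\sup_{[0,T]}\Big(\int\ri^{-1}|q|+\|u\|+\|\Delta f\|_{L^\infty}\Big)
\leq C\epsilon_0^{1-\frac1p},
\]
because $\ri^{-1}|q|=|W_x|$. Also $|r-r_\infty|\leq C\omega$ and
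$|\Pi-P_\infty|\leq C\omega\ri^\gamma$.

Integrate \eqref{H} over $(x,x')\times(0,t)$, integrate by parts in space, and let
$x'\to M$. The boundary terms at $x'$ tend to zero, and we obtain
\begin{gather*}
I_t+r^\beta(P-\Pi)=-\int_x^M\big\{(P-\Pi)(r^\beta)_y+Q\big\}dy,\\
I:=\frac\nu\theta\Big(r^\beta\rho^\theta+\int_x^M\rho^\theta(r^\beta)_ydy\Big)
-\int_x^Mr^{\beta+1-n}u\,dy .
\end{gather*}
Let $I_\infty$ be the value of $I$ at $(\ri,0)$. Since
$(r^\beta)_x=\beta r^{\beta-n}\rho^{-1}$ and $\ri$ decreases,
\[
\int_x^M\big|\rho^\theta(r^\beta)_y-\ri^\theta(r_\infty^\beta)_y\big|dy
\leq C\ri^\theta(x)\int\ri^{-1}(|q|+\omega)\leq C\omega\ri^\theta(x).
\]
In the same way $\int_x^M|(P-\Pi)(r^\beta)_y|dy\leq C\omega\ri^\gamma(x)$. Together
with \eqref{tail} and $|Q|\leq C(\omega+\|u\|_X^2)$, these bounds give
\begin{gather*}
I-I_\infty=\frac\nu\theta r^\beta(\rho^\theta-\ri^\theta)+O(\omega\ri^\theta),\\
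I_t=-r^\beta(P-P_\infty)+O\big((\omega+\|u\|_X^2)\ri^\gamma\big).
\end{gather*}
By the mean value theorem, $P-P_\infty=b\,\frac\nu\theta(\rho^\theta-\ri^\theta)$
with $b(x,t)\sim m(x)$. So $z=\ri^{-\theta}(I-I_\infty)$ satisfies
\begin{equation}\label{z}
c|q|-C\omega\leq|z|\leq C(|q|+\omega),\qquad
|z_t+bz|\leq Cb\,\omega+C\|u\|_X^2 .
\end{equation}
Since $\int_0^tb(x,s)\exp(-\int_s^tb\,ds')ds\leq1$, it follows that
\[
|z(x,t)|\leq|z(x,0)|+C\omega+C\int_0^t\|u\|_X^2ds\leq C\epsilon_0^{1-\frac1p}.
\]
By \eqref{z}, the same bound holds for $|q|$.
\end{proof}

\begin{lem}\label{L-Z}
There is a function $Z_0(x)$ with $m^{1/2}Z_0\in L^2$ such that
\begin{equation}\label{Z}
|(\rho^\theta-\ri^\theta)_x|\leq C\Big(e^{-cmt}|Z_0|
+\int_0^te^{-cm(t-s)}F(x,s)ds+\frac{|W|}m+|u|\Big),
\end{equation}
where $F=|q|+|W|+|u|+u^2+|\Delta f|$.
\end{lem}
\begin{proof}
Let $Z=H-\frac\nu\theta r_\infty^\beta(\ri^\theta)_x$ and
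$\alpha=\frac{A\gamma}\nu\rho^{\gamma-\theta}\sim m$. Then
$r^\beta P_x=\alpha(H-r^{\beta+1-n}u)$, so \eqref{H} and \eqref{stat} give
\[
Z_t+\alpha Z=Q+\alpha r^{\beta+1-n}u
-G(M_0+x)\Big\{r^{\beta+2-2n}-\Big(\frac\rho{\ri}\Big)^{\gamma-\theta}r_\infty^{\beta+2-2n}\Big\}.
\]
The right side is $O(F)$. Hence $|Z|$ is bounded by the first two terms on the right
of \eqref{Z}, with $Z_0=Z(\cdot,0)$. By \eqref{stat}, $|(\ri^\theta)_x|\leq C/m$.
Therefore $|(\rho^\theta-\ri^\theta)_x|\leq C(|Z|+|W|/m+|u|)$. Finally
$m^{1/2}Z_0\in L^2$, by (A2) and because $1/m\in L^1$.
\end{proof}

\noindent\textbf{Proof of existence, uniqueness and \eqref{T1}--\eqref{T2}.}
By (A3), $u_0\in X$. For $\psi\in X$ we integrate by parts, using $\sigma_0(M-)=0$:
\begin{equation}\label{ibp}
B_{r_0}(u_0,\psi)+L_{r_0}(\psi)=-\int r_0^{n-1}\psi\,
\Big\{\sigma_x-\nu_1\frac ur(\rho^\theta)_x+(\Pi-P)_x\Big\}\Big|_{t=0}.
\end{equation}
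So \eqref{u1} holds by (A2)--(A3). Choose $\epsilon_0$ so small that
$\|q(0)\|_{L^\infty}$ and the bound in Lemma \ref{L-point} are at most $\delta/2$.
By \eqref{ut} with $v=u$ and by \eqref{en}, a regular solution on $[0,T]$ has
$\|u_t\|\leq N$, with $N$ independent of $T$. Proposition \ref{P-loc} therefore
produces a regular solution, and extends it from any $[0,T]$ to $[0,T+\tau]$ with a
fixed $\tau$. (The values of $u_t$ match at $T$, by \eqref{eq}.) Thus the solution is
global, and \eqref{Y} gives
\begin{equation}\label{Yb}
\sup_{t\geq0}\|u(t)\|_Y\leq C .
\end{equation}
This proves \eqref{T1}. Now $F\leq C$, so \eqref{Z} gives
$|(\rho^\theta-\ri^\theta)_x|\leq C(|Z_0|+1/m)$. This proves \eqref{T2}.

Next we check the regularity in Definition \ref{D}. We have
$u\in C^{1/2}([0,T];X)$, and $Jr$ is Lipschitz in $t$ with values in $L^\infty$. Hence
$r\in C^1([0,T];L^\infty)$ and $\sigma\in C^{1/2}([0,T];L^2)$. The function
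$\rho_t=-\rho^{1-\theta}\sigma/\nu$ is bounded by \eqref{T1} and is continuous in $t$
in measure, hence in $L^2$. The other requirements follow from \eqref{eq},
\eqref{Yb} and $\ri^{-1}\in L^1$.

Conversely, let a weak solution satisfy \eqref{T1}. Then $\|u\|_Y$ is bounded, and
\eqref{eq} holds for a short time, by the density of $C_0^\infty((0,M])$ in $X$. For
large $R$ and small $\tau$, its velocity and ours are both fixed points of the
contraction in Proposition \ref{P-loc}, so they coincide on $[0,\tau]$. This argument
can be restarted at any time up to which the two solutions agree, so they agree for
all $t$.\qed

\begin{rem}
For two solutions as in Theorem \ref{T}, combine \eqref{contr} with
$\frac d{dt}\|r-\tilde r\|_X^2\leq2\|r-\tilde r\|_X\|u-\tilde u\|_X$. By Gronwall's
inequality, $\|u-\tilde u\|^2+\|r-\tilde r\|_X^2$ grows at most by a factor $Ce^{Ct}$.
Since
$\|r-\tilde r\|_X^2\sim\int\{\ri^{\theta-3}(\rho-\tilde\rho)^2+\ri^{\theta-1}(r-\tilde r)^2\}$,
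this is the continuous dependence stated in \cite[Theorem 1.2]{WZF}.
\end{rem}

\begin{rem}\label{R-comp}
Take $\rho_0=\ri$ and a small $\epsilon>0$. By \eqref{emb} and coercivity, there is
$u_0\in X$ with $B_{r_\infty}(u_0,\psi)=\epsilon\psi(M)$ for all $\psi\in X$.
Integrating by parts as in \eqref{ibp}, we find
$(\sigma_0)_x=\nu_1\frac{u_0}{r_0}(\rho_0^\theta)_x$ and
$\sigma_0(M-)=\epsilon r_\infty^{1-n}(M)$. These data satisfy every hypothesis except
$\sigma_0(M-)=0$, and they violate \eqref{T1} at $t=0$.
\end{rem}

\section{Decay estimates}\label{S4}
In this section $(1+t)^kf_1^2\in L^1(\mathbb R_+)$, with $1\leq k\leq p$.

\begin{lem}\label{L-dec}
We have $E+\|u\|_X^2\leq C(1+t)^{-k}$. Consequently \eqref{T3} and \eqref{T4} hold.
\end{lem}
\begin{proof}
Test \eqref{eq} with $u_t$. By the symmetry of $B_r$, \eqref{lip1} and \eqref{Yb},
\begin{align*}
\frac d{dt}\Big\{\frac12B_r(u,u)+L_r(u)\Big\}+\|u_t\|^2
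&=\frac12\dot B(u,u)+\dot L(u)-(\Delta f,u_t)\\
&\leq C\|u\|_X^2+Cf_1^2+\frac12\|u_t\|^2 .
\end{align*}
Let $\mathcal F=K\mathcal E+\frac12B_r(u,u)+L_r(u)$. By \eqref{grad},
$|L_r(u)|\leq CE^{1/2}\|u\|_X$. So for a large constant $K$ we have, using \eqref{en},
\[
\mathcal F\sim E+\|u\|_X^2,\qquad \mathcal F'+c(\|u_t\|^2+\|u\|_X^2)\leq Cf_1^2 .
\]
The gradient inequality \eqref{grad} and the equation \eqref{eq} give
\[
cE^{1+\frac1p}\leq\|L_r\|_*^2=\|u_t+B_ru+\Delta f\|_*^2
\leq C(\|u_t\|^2+\|u\|_X^2+f_1^2).
\]
As $\|u\|_X$ is bounded, we conclude that
\[
\mathcal F'+c\mathcal F^{1+\frac1p}\leq Cf_1^2 .
\]
Since $k\leq p$, the function $\Lambda=(1+t)^k\mathcal F$ satisfies
\[
\Lambda'\leq\frac\Lambda{1+t}\big(k-c\Lambda^{\frac1p}\big)+C(1+t)^kf_1^2 .
\]
The first term on the right is negative when $\Lambda>(k/c)^p$, and the second is
integrable. Hence $\Lambda$ is bounded. Now \eqref{T3} and \eqref{T4} follow from
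$|g-g_\infty|\sim|q|$, \eqref{emb} and \eqref{int}.
\end{proof}

\begin{lem}
The estimates \eqref{T5} and \eqref{T6} hold.
\end{lem}
\begin{proof}
Let $j=\frac{k\gamma}{4\gamma-2}$. Then $\frac k4<j<\frac k2$, so
$\min\{j,1\}>\frac\ell2$. By \eqref{int} and Lemma \ref{L-dec},
\[
\|q\|\leq C(1+t)^{-j},\qquad \|F\|\leq C(1+t)^{-j}+Cf_1 .
\]
Multiply \eqref{Z} by $m$ and take the $L^2$ norm. Since $me^{-cmt}\leq C(1+t)^{-1}$,
\[
\|m(\rho^\theta-\ri^\theta)_x\|\leq C(1+t)^{-\frac12}
+C\int_0^t\frac{(1+s)^{-j}+f_1(s)}{1+t-s}ds .
\]
The term $(1+s)^{-j}$ contributes at most $C(1+t)^{-\min\{j,1\}}\log(2+t)$. The term
$f_1$ contributes at most
\[
C\Big(\int_0^t(1+s)f_1^2ds\Big)^{\frac12}
\Big(\int_0^t\frac{ds}{(1+t-s)^2(1+s)}\Big)^{\frac12}\leq C(1+t)^{-\frac12}.
\]
The sum is $O((1+t)^{-\ell/2})$, which proves \eqref{T5}.

Let $\phi_1=\rho^\gamma-\ri^\gamma$ and
$\phi_2=\rho^{(\gamma+\theta)/2}-\ri^{(\gamma+\theta)/2}$. Both vanish at $M$, and
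$\|\phi_i\|^2\leq CE$. Hence
\[
\|\phi_i\|_{L^\infty}^2\leq2\|\phi_i\|\,\|(\phi_i)_x\|
\leq C(1+t)^{-\frac k2}\|(\phi_i)_x\| .
\]
The chain rule and $|(\ri^\theta)_x|\leq C/m$ give
\[
|(\phi_1)_x|\leq C\big(m|(\rho^\theta-\ri^\theta)_x|+|q|\big),\qquad
|(\phi_2)_x|\leq C\big(m^{\frac12}|(\rho^\theta-\ri^\theta)_x|+m^{-\frac12}\big).
\]
So $\|(\phi_1)_x\|\leq C(1+t)^{-\ell/2}$ by \eqref{T5}, and $\|(\phi_2)_x\|\leq C$ by
\eqref{T2}. This proves \eqref{T6}.
\end{proof}

The proof of Theorem \ref{T} is complete.

\begin{rem}\label{R-sharp}
The exponent $p$ is optimal. Take $\Delta f=0$, $u_0=0$ and
$q(\cdot,0)=\epsilon\chi$. Here $\epsilon>0$ is small and fixed, and $\chi$ is smooth,
with $0\leq\chi\leq1$ and $\chi=1$ near $M$. As the support of $\chi$ shrinks,
$\mathcal E(0)\to0$. By the first inequality in \eqref{en} and by \eqref{int}, both
$\int_0^\infty\|u\|_X^2dt$ and $\omega$ then tend to zero, uniformly in $T$. For a
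small enough support, \eqref{z} thus gives $|q(x,t)|\geq c\epsilon$ wherever
$\chi(x)=1$ and $m(x)t\leq1$. Hence, for large $t$,
\[
E(t)\geq c\epsilon^2\int_{\{mt\leq1\}}\ri^{\gamma-1}dx\geq c\epsilon^2t^{-p}.
\]
\end{rem}

\end{document}
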